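\documentclass[12pt]{article}

\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\newcommand\EE{{\mathcal E}}
\newcommand\CC{{\mathcal C}}
\newcommand\OO{{\mathcal O}}
\newcommand\hP{\hat P}
\newcommand\hQ{\hat Q}
\newcommand\hl{\hat\lambda}
\newcommand\hs{\hat\sigma}
\newcommand\eps{\varepsilon}

\def\DC{\operatorname{DC}}
\def\JC{\operatorname{JC}}
\def\End{\operatorname{End}}

\newtheorem{lmm}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{dfn}{Definition}

\title{The generalized Dixmier Conjecture reduces to a resonant case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The {\bf Dixmier Conjecture} $\DC_1$ (see \cite{Dixmier}) says that
{\it two elements with commutator $1$ in the Weyl algebra
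$A=\C\langle x,\partial\rangle$ always generate it.}

The {\bf generalized Dixmier Conjecture} $\DC_1'$ says that {\it the
same holds in the algebra $\End_A(M)$, for every non-zero right ideal
$M\subset A$.} These algebras are the domains Morita equivalent to $A$.
They lie in the skew field of fractions of $A$, so their elements have
a Bernstein degree. The conjecture goes back to Berest, Eshmatov and
Eshmatov, and is equivalent to the invertibility of all endomorphisms of
the algebra of $2\times2$ matrices over $A$ (see \cite{KF}).

A {\bf Keller map} is a pair of polynomials $F=(P,Q)$ in $x,y$ with
$$\{Q,P\}:=Q_yP_x-Q_xP_y=1\,.$$
The Jacobian conjecture $\JC_2$ predicts that Keller maps are
invertible. Belov-Kanel and Kontsevich \cite{BKK} and Tsuchimoto
\cite{Tsuch} proved that $\JC_{2n}$ implies $\DC_n$, and Kanel-Belov and
Fedorov \cite{KF} extended this to the implication
$\JC_2\Rightarrow\DC'_1$. After Alp\"oge's counterexample to $\JC_3$
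(see \cite{KF}), both $\JC_n$ and $\DC_n$ are known to fail for
$n\ge3$. The conjectures $\JC_2$ and $\DC'_1$ are open.

The argument of \cite{BKK} attaches a non-invertible Keller map to each
counterexample to $\DC_1'$. We show that these Keller maps have an
additional property: {\it they move in non-trivial algebraic families}.
Such a family degenerates to a smaller counterexample, except in one
borderline situation.

\begin{dfn}\label{dfn:res}
A Keller map $(P,Q)$ is resonant if there are positive integers $n$,
$i<j$ and $h<l$ with
$$hj-l(j-i)=1$$
such that
\begin{enumerate}
\item the monomial $x^{nj}y^{ni}$ occurs in $P$, and all monomials of
$P$ divide it;
\item the segment from $(nj,ni)$ to $(0,n/l)$ is an edge of the Newton
polygon of $P$;
\item $l(i+j)$ is a proper divisor of $\gcd(\deg P,\deg Q)$;
\item the degree of $P(x,0)$ is a multiple of $n$, and is at least $2n$.
\end{enumerate}
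\end{dfn}

\begin{thm}\label{thm:main}
Suppose that $\DC_1'$ has a counterexample of degrees $(ad,bd)$, where
$a,b\ge2$ are coprime. Then it has a counterexample of degrees
$(ad',bd')$, with $d'\le d$, whose Keller map is resonant.
\end{thm}

The hypothesis $a,b\ge2$ can always be arranged. Resonant maps have
large degrees, and we obtain

\begin{thm}\label{thm:bound}
Two elements of $\End_A(M)$ with commutator $1$ generate this algebra if
the greatest common divisor of their degrees is less than $50$. They
also do so if both degrees are less than $150$.
\end{thm}

We do {\it not} prove $\DC_1'$: the resonant case remains open.
Remark~\ref{rem:stop} explains where the argument stops.

\begin{remark}
Zheglov's preprint \cite{Zheglov} presents a proof of $\DC_1$ by a
different method, see the comments in \cite{KF}. It does not treat
$\DC_1'$, and we do not use it. The bounds known for $\JC_2$, and hence
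for $\DC_1'$, are $16$ for the greatest common divisor (\cite{Heitmann},
\cite{GGV2}; see \cite{GGV1} for $\DC_1$) and $108$ for the degree
(\cite{Moh}, \cite{GGHV}). They come from an examination of possible
Newton polygons. The descent of Theorem~\ref{thm:main} works in all
degrees, and uses the non-commutative structure in an essential way.
\end{remark}

\begin{remark}
Several of our tools are classical. The expansion (\ref{eq:exp}) is that
of Abhyankar and Moh (see \cite{Moh}). The analysis of edges in
Section~\ref{sec:edges} follows ideas of \cite{Joseph} and \cite{GGV2}.
The deformation is an isomonodromic flow on solutions of the string
equation, described by Sato's method (see \cite{Schwarz},
\cite{Mulase}), and the bound on denominators at infinity imitates
Deligne's lattices \cite{Deligne}. What we add is that this flow
preserves rationality of the coefficients, and that its limits can be
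controlled.
\end{remark}

\section{A reformulation of the Dixmier conjecture}

\begin{dfn}
A pair over a field $k$ of characteristic zero consists of operators
$\hP,\hQ\in k(x)[\partial]$ with $[\hQ,\hP]=1$, for which there are
non-zero $f,g\in k[x]$ such that $fGg\in k[x][\partial]$ for all
$G\in k\langle\hP,\hQ\rangle$.
\end{dfn}

A pair acts on the finitely generated right module
$M=k\langle\hP,\hQ\rangle gA\subset f^{-1}A$. Conversely,
$k(x)[\partial]$ is a principal ideal domain. Hence any non-zero right
ideal of $A$ is isomorphic to a submodule of $k(x)[\partial]$ containing
a non-zero polynomial, and two of its endomorphisms with commutator $1$
form a pair. In particular, automorphisms of $A$ act on pairs, up to
conjugation in the skew field.

Let $k$ be an ultraproduct of algebraically closed fields $k_p$ whose
characteristics $p$ tend to infinity. We identify $\C$ with such an
ultraproduct of the fields $\overline\F_p$. A pair over $k$ is defined
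over a finitely generated subring, so it specializes to $k_p$ for almost
all $p$.

The skew field of $k_p(x)[\partial]$ has prime degree $p$ over its
center. It is therefore generated over the center by $\hP,\hQ$, and so
$\hP^p,\hQ^p$ are central. They act on a finitely generated torsion-free
module over the normal ring $k_p[x^p,\partial^p]$, hence belong to this
ring. Replace $x^p,\partial^p$ by $x,y$, and all coefficients by their
$p$-th roots. We get polynomials $P,Q$. The Poisson bracket on the center
is the commutator of lifts divided by $p$ (\cite{BKK}, Section 4; the
computation is unchanged by localization in $x$). It follows that
$\{Q,P\}=1$.

Take a non-archimedean absolute value on $k_p$, possibly trivial, and
radii $|x|,|\partial|$ with $|x||\partial|\ge1$. The Gauss norm on
$k_p(x)[\partial]$ is multiplicative. Hence, putting $|y|=|\partial|$,
\begin{equation}\label{eq:norm}
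|\hP|=|P|,\qquad |\hQ|=|Q|\,.
\end{equation}
If $|x||\partial|>1$, the associated graded algebra is commutative and the
leading forms agree too. In particular $\deg P=\deg\hP$ and
$\deg Q=\deg\hQ$, so in the ultraproduct we obtain a Keller map
$F=(P,Q)$ over $k$. We call it the {\it shadow} of the pair.

\begin{lmm}\label{lmm:shadow}
\begin{enumerate}
\item The composition of a shadow with a change of the variables $x,y$ of
Jacobian $1$ is a shadow.
\item Suppose that $k$ has a valuation induced by valuations on the
fields $k_p$. If a shadow has integral coefficients, then its reduction
is a shadow over the residue field.
\item If the shadow is invertible, the pair generates $\End_A(M)$.
\item Let $a(x)\partial^v$, $v\ge1$, be the leading term of $\hP$. If
$\deg a>v$, the pair does not generate $\End_A(M)$.
\end{enumerate}
\end{lmm}

{\bf Proof}: (1) By Jung's theorem it is enough to treat linear changes
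and $y\mapsto y+\varphi(x)$. They lift to $A$ compatibly with $p$-th
powers, because $(\partial+\varphi)^p=\partial^p+\varphi^p$ when
$\deg\varphi<p-1$.

(2) By (\ref{eq:norm}) with $|x|=|\partial|=1$ the operators have norm
$\le1$. Scale $f,g$ to have norm $1$, and reduce all the data.

(3) By (1) we may assume that $\hP,\hQ$ have Bernstein leading forms
$x,y$. The leading form of any element of $\End_A(M)$ acts on the
associated graded module of $M$, so it is a polynomial. We can thus lower
the degree of the element by subtracting polynomials in $\hP,\hQ$, until
it becomes zero.

(4) The algebra $\End_A(M)$ contains a non-constant polynomial $g(x)$.
The coefficient of $\partial^{r(v-1)}$ in $({\rm ad}\,\hP)^rg$ is
$a^{r(v-1)/v}(va^{1/v}d/dx)^rg\ne0$. But ${\rm ad}\,\hP$ is locally
nilpotent on $k\langle\hP,\hQ\rangle$. $\Box$

\section{More about Keller maps}

We use three known facts about a {\it non-invertible} Keller map $(P,Q)$
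over an algebraically closed field of characteristic zero.

\begin{itemize}
\item[(K1)] It is not injective on any line \cite{Gw}.
\item[(K2)] The Newton polygons of $P$ and $Q$, with the origin added,
are homothetic (\cite{Essen}, Section 10.2).
\item[(K3)] After a polynomial change of variables, $P$ contains a
monomial $x^uy^v$, $u,v\ge1$, divisible by all its other monomials
(\cite{Essen}, Corollary 10.2.21).
\end{itemize}

By (K2) and Jung's theorem the ratio $\deg P:\deg Q$ does not depend on
the coordinates, and it equals the ratio of the degrees on any line.

Suppose that in the original coordinates $P$ has degree $v_1$ in $y$,
with leading coefficient of degree $u_1$. Then the numbers in (K3) satisfy
\begin{equation}\label{eq:corner}
u+v\le\deg P,\qquad u+v\le u_1+v_1\,.
\end{equation}
Indeed, $P$ has degree at least $u+v$ on any line where both new
coordinates are non-constant. Apply this to a general line, and to a
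general line $x={\rm const}$. It fails to apply to the latter only if $x$
is, up to an affine map, one of the new coordinates. In that case
$\{u,v\}=\{u_1,v_1\}$.

\subsection{The standard form}

Write $P=a(x)y^v+a_1(x)y^{v-1}+\dots$ with $v\ge1$ and $u=\deg a\ge1$.
Put $\lambda=P^{1/v}$, a series in $1/y$. The equation $\{Q,P\}=1$ gives,
term by term,
\begin{equation}\label{eq:exp}
PQ=\sum_{k\ge2}c_k\lambda^k+t_1(x)\lambda+O(1),\qquad
t_1'=-\frac1{v\,a^{1/v}}\,,
\end{equation}
where the $c_k$ are constants.

We often use Krasner's lemma in the following form. Let $|P|>1$ in a
complete valued field, and let $T(\lambda)$ be a polynomial whose non-zero
coefficients have absolute value $1$. If $T(\lambda)$ differs from an
element of the field by less than each of its terms, then all these terms
lie in the field. For example, the completion at $y=\infty$ shows that
$R:=t_1a^{1/v}$ is a rational function.

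The function $R$ satisfies $vR'-Ra'/a=-1$. Comparing orders at each point,
we see that $R$ is a polynomial with simple zeros, vanishing at all roots of
$a$, and that $u\ne v$. Suppose $u>v$, and put $c_1=t_1(\infty)$. If
$c_1=0$, then $\deg R=1$ and $a$ has a single root. If $c_1\ne0$, then
$\deg R=u/v$. No root of $a$ has multiplicity exactly $v$, so in this case
some root has larger multiplicity.

We call $F$ {\it standard} if $x^{v+1}$ divides $a$ and $\deg a_1<u$. Such
a map is not invertible, since the leading coefficient of a coordinate is
constant. By the above, any non-invertible Keller map becomes standard after
a change of variables, with $u,v$ as in (K3).

For a standard map let $m\ge1$ be the least index with $c_m\ne0$. Put
\begin{equation}\label{eq:sigma}
\sigma=PQ-\sum_{k>m}c_k\lambda^k,\qquad\mbox{so that}\qquad
\{\sigma,P\}=P\,.
\end{equation}
If $m\ge2$, then $a$ is a monomial and
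$\sigma=c_m\lambda^m+xy/(u-v)+O(1)$. If $m=1$, then $\sigma=Ry+O(1)$.

\subsection{Edges of the Newton polygon}\label{sec:edges}

Let $w$ be a rational weight on $x,y$ with $w(P)>0$ and $w(x)\ne0$. A bar
denotes the leading form. Suppose that $\{G,P\}=P$. If $w(G)>w(xy)$, then
$\bar G$ commutes with $\bar P$, so it is proportional to a fractional power of
$\bar P$. Otherwise $w(G)=w(xy)$, and Euler's identity gives on the line $x=1$
\begin{equation}\label{eq:ode}
w(P)\,\bar G_y-w(xy)\,\bar G\,\bar P_y/\bar P=w(x)\,.
\end{equation}
So if $\bar G$ is rational, it has no poles away from the roots of $\bar P$.
At a root of multiplicity $r$ its order is $1$ or $r\,w(xy)/w(P)$.

Define the {\it main weight} of a standard map by
$$w(x)=-1,\quad w(y)=s:=\frac{mu/v-1}{m-1}>\frac uv\qquad\mbox{if }m\ge2,$$
and by $w(x)=0$, $w(y)=1$ if $m=1$.

\begin{lmm}\label{lmm:edges}
Let $F$ be standard.
\begin{enumerate}
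\item Every monomial $x^py^q\ne x^uy^v$ of $P$ has $p\le u$ and $p-q<u-v$.
\item For the main weight, $\bar P$ contains $x^uy^v$, and
$w(\sigma)=w(\lambda^m)=w(xy)$.
\item Let $x^\alpha y^\beta$ be the monomial of least degree in this form
$\bar P$. Then $\alpha\ne\beta$, $\beta\ge1$, and $\bar\sigma$ is a polynomial
divisible by $xy$. Its lowest term is $\kappa xy$, where
$\kappa=1/(\alpha-\beta)$.
\item Some $c_k$ with $k>m$ is non-zero.
\end{enumerate}
\end{lmm}

{\bf Proof}: Put $\sigma_0=\sigma-c_m\lambda^m$. Consider a weight $(1,s')$
with $s'\ge-1$, or, if $m\ge2$, a weight $(-1,s')$ with $s'>s$. Assume that
$\bar P$ contains $x^uy^v$. We claim that it contains nothing else.

The series $\sigma_0$ has degree $1$ in $y$, and its top coefficient has
leading term $x/(u-v)$. Thus $\bar\sigma_0$ is not a positive power of
$\bar\lambda$, and $w(\sigma_0)=w(xy)$. All terms $c_k\lambda^k$ have larger
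weight, so $\bar\sigma_0$ is rational by Krasner's lemma.

If $w(xy)>0$, then by (\ref{eq:ode}) the form $\bar\sigma_0$ is a polynomial of
degree $1$ in $y$ vanishing at all roots of $\bar P$. Hence $\bar P$ is
proportional to $x^u(y-cx^{\pm s'})^v$. For the weight $(1,s')$ the condition
$\deg a_1<u$ forces $c=0$. For the weight $(-1,s')$ so does the inequality
$u-s'v<0$.

If $w(xy)=0$, then $\bar P=x^{u-v}g(xy)$ and $\bar\sigma_0=xy/(u-v)+c$. The
form $Q\,dP-y\,dx$ is exact. Hence $\bar\sigma_0\,d\bar P/\bar P-y\,dx$ is the
differential of a rational function. Its residues show that $\bar\sigma_0$
vanishes on each component of $\bar P=0$. So $c=0$ and $g$ is a monomial. The
claim is proven.

Letting $s'$ decrease from $+\infty$, we get (1) and the first assertion of
(2). For the rest of (2), and for (3), the case $m=1$ follows from the
equation for $R$. Let $m\ge2$. As $\sigma$ has degree $m$ in $y$, its leading
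form cannot be a power of $\bar\lambda$ of weight greater than
$w(\lambda^m)=w(xy)$. This proves (2). As above, $\bar\sigma$ is a polynomial
in $y$ vanishing at all roots of $\bar P$. Among them is $y=0$, because
$u-sv<0$. The lowest terms in $\{\bar\sigma,\bar P\}=\bar P$ now give (3).

If (4) fails, then $m\ge2$ and $\sigma=PQ$, so $PQ$ is constant on the line
$x=0$ by (2). Since $F$ is an immersion, one of $P,Q$ vanishes on this line and
the other has degree $1$. This contradicts (K1). $\Box$

\medskip
Let $E$ be the greatest common divisor of $v$ and all $k>m$ with $c_k\ne0$.
Let $\mu>m$ be the largest number such that the indices $k\ge\mu$, together
with $v$, already give this divisor. Then $E$ divides $\mu$. By Krasner's
lemma $\bar\lambda^E$ is a polynomial for the main weight. Therefore
\begin{equation}\label{eq:div}
v/E\ \mbox{ divides }\alpha\mbox{ and }\beta,\qquad\mbox{and}\qquad
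\mu\beta\ge v\,.
\end{equation}

\subsection{A maximum principle}

In this subsection the ground field is algebraically closed and complete for
a non-archimedean absolute value of residue characteristic zero. Let $P,Q,S$
be polynomials in one variable with $dS=Q\,dP$. Let $T(\lambda)$ be a
polynomial without constant term, whose non-zero coefficients have absolute
value $1$. For a disc $D$ with $|P|_D\ge1$ put
$$\Delta(D)=\min_{\lambda^v=P}|S-T(\lambda)|_D\,,$$
where $|\cdot|_D$ is the Gauss norm, extended to algebraic functions.

\begin{lmm}\label{lmm:max}
If $D'\subset D$ and $|P|_{D'}\ge1$, then $\Delta(D')\le\max(1,\Delta(D))$.
\end{lmm}

{\bf Proof}: The function $\Delta$ is determined by the norms of finitely many
polynomials. So it is continuous and piecewise monomial in the radius. If the
lemma fails, choose $D'\ne D$ at which $\Delta$ attains its maximum $N>1$, and
which is maximal with this property. Then $\Delta<N$ on slightly larger discs.

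If $|P|_{D'}=1$, then $\Delta=|S|$ near $D'$, and this does not decrease with
the radius. So $|P|_{D'}>1$. Take a branch $\lambda$ realizing $\Delta(D')$, and
let $T_1$ be the sum of the terms of $T$ of norm greater than $N$. By Krasner's
lemma $S-T_1$, divided by a scalar of absolute value $N$, reduces to a rational
function $V$. In a residue disc containing a pole of $V$ we would find discs with
$\Delta>N$. Hence $V$ is a polynomial.

Since $\Delta$ decreases outwards, $V-c\bar\lambda^k$ tends to $0$ at infinity
for some branch. Here $c\lambda^k$ is the term of $T$ of norm $N$, and $c=0$ if
there is none. It is enough to show that $V=c\bar\lambda^k$, for then
$\Delta(D')<N$. This is clear if $c=0$ or if $\bar P$ is constant.

Otherwise consider $W=\bar PV'/\bar P'$. It is the reduction of
$PQ-P\,dT_1/dP$, which is analytic on the residue discs where $\bar P\ne0$. It
is also regular at the roots of $\bar P$. So $W-(k/v)V$ is a polynomial tending
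to $0$ at infinity, and it vanishes. Thus $V$ is a multiple of $\bar\lambda^k$,
necessarily $c\bar\lambda^k$. $\Box$

\medskip
We apply this to restrictions of a standard Keller map to lines. Assume that
the non-zero $c_k$, $k>m$, have absolute value $1$. Choose a polynomial $S$ with
$dS=Q\,dP-y\,dx$, and put
$$T=\sum_{k>m}\frac{vc_k}k\,\lambda^k,\qquad U=S-T,\qquad\mbox{so that}\qquad
dU=\sigma\,\frac{dP}P-y\,dx\,.$$

\begin{lmm}\label{lmm:poly}
Consider the Gauss norm of a polydisc centered at the origin, or of a disc in
the line $y=0$. Suppose that $|U|\le N$, $|xy|\le N$ and $1<N<|\lambda|^\mu$.
Then $U$ and $\sigma$, divided by a scalar of absolute value $N$, reduce to
polynomials. The normalized reduction of $\lambda^E$ is a polynomial too.
\end{lmm}

{\bf Proof}: Distinct branches of $T$ differ by at least $|\lambda|^\mu$. So by
Krasner's lemma $T$, and with it $\lambda^E$, lies in the completed field of
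rational functions. The reduction of $\lambda^E$ is a rational root of a
polynomial, hence a polynomial. A pole of $\bar U$ would contradict
Lemma~\ref{lmm:max} on a general line, where the primitive of $Q\,dP$ is
$S+\int y\,dx$. The argument for $\bar\sigma$ is the one given above for $W$.
$\Box$

\section{Deformation of a pair}

Let $(\hP,\hQ)$ be a pair with standard shadow, and let $\hl=\hP^{1/v}$ be a
pseudo-differential root. The relation $[\hQ,\hP]=1$ gives an expansion of
$\hP\hQ$ of the form (\ref{eq:exp}). {\it It has the same $a$, $c_k$ and $t_1$
as the shadow.} Indeed, write $\hQ=q+\rho$ with $q=\sum_{k\ge2}c_k\hl^{k-v}$. On
functions of $\hP$ the operator ${\rm ad}\,\rho$ acts as $d/d\hP$. Jacobson's
formula gives $\hQ^p=q^p+\rho^p+(d/d\hP)^{p-1}q$, and for large $p$ the last term
has smaller order than $\rho^p$.

\begin{prop}\label{prop:flow}
Let $(\hP,\hQ)$ be a pair over $\C$ with standard shadow. Then there is a pair
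over $\C((t))$ with the same orders, with leading coefficient $e^ta(x)$, with
$c_m$ replaced by $e^{-tm/v}c_m$, and with all other $c_k$ unchanged.
\end{prop}

The proof occupies the rest of this section. Define $\hs$ as in
(\ref{eq:sigma}). Let $\CC$ be the closure of $\C\langle\hP^{\pm1},\hQ\rangle$ in
$\C(x)((\partial^{-1}))$ for the order filtration.

\begin{lmm}\label{lmm:closure}
The operator $\hs$ belongs to $\CC$.
\end{lmm}

{\bf Proof}: It suffices to show that $\hl^E\in\CC$. Suppose that $\hl^g\in\CC$
for a divisor $g$ of $v$, so that $\hl^{-g}\in\CC$ as well. Let $k>m$ be the
largest index with $c_k\ne0$ not divisible by $g$. Then $\CC$ contains an element
with leading term $\hl^k$, hence an element $z$ with leading term $\hl^{g'}$,
where $g'=\gcd(g,k)$. Newton's iteration
$$z\mapsto z+\frac{g'}g\,(\hl^g-z^{g/g'})\,z\,\hl^{-g}$$
converges in $\CC$ to $\hl^{g'}$. Start with $g=v$ and repeat. $\Box$

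\medskip
There is a unique factorization $e^{t\hs}=WV$ in $\C(x)((\partial^{-1}))[[t]]$ in
which $W-1$ has negative order, and $V$ is a series of differential operators,
both factors being $1$ at $t=0$. Put
$$\hP_t=V\hP V^{-1}=W^{-1}\hP'W,\qquad \hQ_t=V\hQ V^{-1}=W^{-1}\hQ'W\,.$$
Here $\hP',\hQ'$ are the conjugates of $\hP,\hQ$ by $e^{t\hs}$. Since
$[\hs,\hP]=\hP$, we have
$$\hP'=e^t\hP,\qquad \hP'\hQ'=\sum_{k>m}c_k\,(e^{t/v}\hl)^k+\hs\,.$$
Thus $\hP_t,\hQ_t$ are differential operators over $\C(x)[[t]]$ with the required
orders, leading coefficient and constants. We must show that their coefficients
are rational over $\C((t))$, and that they form a pair.

Let $x_0$ be a point of the projective line, with local coordinate $z$ and
completed local ring $\OO=\C[[z]]$. Put $\OO_t=\OO[[t]]$ if $x_0$ is finite, and
$\OO_t=\OO[[t]][1/z]$ if $x_0=\infty$. We will prove, after a conjugation, the
following local statement.

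\begin{itemize}
\item[$(*)$] There are $f,g\in\OO[[t]]$, non-zero modulo $t$, such that
$fGg\in\OO_t[\partial]$ for every polynomial $G$ in $\hP_t,\hQ_t$.
\end{itemize}

At all but finitely many points one can take $f=g=1$. At the others, Weierstrass
preparation lets us take polynomials in $z$. An element of $\C[x][[t]]$ with a pole
of bounded order at infinity lies in $\C[[t]][x]$. So $(*)$ implies the Proposition.

\subsection{Points with an invariant lattice}

Let $\EE=\C((z))((\partial^{-1}))$. For $H\subset\EE$ denote by $H_n$ the
operators of order $\le n$, and by $H^+$ the differential operators in $H$. Put
$\theta=\partial$ if $x_0$ is finite, and $\theta=x\partial$ if $x_0=\infty$.

\begin{lmm}\label{lmm:lattice}
If $x_0=\infty$ or $a(x_0)\ne0$, there is a right $\OO[\theta]$-module
$H\subset\EE$, stable under left multiplication by $\CC$, with the following
properties. Each $H_n/H_{n-1}$ is free of rank $1$ over $\OO$, the module $H^+$ spans
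$\C((z))[\partial]$, and $H=H^++H_n$ for large $n$. If $x_0$ is finite, then also
$H\partial=H$.
\end{lmm}

{\bf Proof}: For finite $x_0$ take $H=M\cdot\OO((\partial^{-1}))$. It is generated by
any element whose leading coefficient has minimal order at $x_0$. So it is closed, and
$\hP H=H$ because $a(x_0)\ne0$. The remaining properties are clear.

Let $x_0=\infty$ and $z=1/x$. By (\ref{eq:norm}) and Lemma~\ref{lmm:edges}(1), the
operator $\hP z^{u-v}$ is a polynomial of degree $v$ in $\theta$ over $\OO$, with
invertible leading coefficient. Each element of $\EE$ is uniquely a series
$\sum\hP^r\theta^jf_{rj}$, with $r$ bounded above, $0\le j<v$ and $f_{rj}\in\C((z))$.
Let $\Lambda$ consist of the series with all $f_{rj}\in\OO$. It is stable under right
multiplication by $\theta$. As $u>v$, the action of $\theta$ on $\Lambda/\Lambda z$ is
annihilated by a non-zero polynomial $b$ with constant coefficients.

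For $G\in\C\langle\hP^{\pm1},\hQ\rangle$, $G\neq 0$, let $r$ be least with
$G\Lambda\subset\Lambda z^{-r}$. Then $G$ induces a non-zero map
$\Lambda/\Lambda z\to\Lambda z^{-r}/\Lambda z^{1-r}$ commuting with $\theta$. Hence $r$
is a difference of two roots of $b$, and is bounded by some $r_0$ independent of $G$.

Consequently $\C\langle\hP,\hQ\rangle\Lambda^+\subset\Lambda^+z^{-r_0}$ is a finitely
generated $\OO[\hP]$-module. Let $H$ be its span over $\OO((\hP^{-1}))$. It is a
submodule of the finite free module $\Lambda z^{-r_0}$, so it is closed. It contains
$\Lambda$ and is stable under $\hP^{\pm1}$, $\hQ$ and $\theta$. Finally $H=H^++H_n$
once $n$ exceeds the orders of the generators. $\Box$

\medskip
Let us deduce $(*)$ at such a point. Put $N_n=e^{t\hs}H^+[[t]]\cap H_n[[t]]$. For large
$n$ the map $e^{t\hs}:H^+[[t]]\to(H/H_n)[[t]]$ is surjective modulo $t$. So it is
surjective, and $N_n$ is a free $\OO[[t]]$-module of rank $n+1$ lifting $H_n^+$.

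Elements of $N_n$ are products of $W$ with differential operators of order $\le n$ over
$\C((z))[[t]]$. Among all such products, $W$ is the only one with differential part $1$.
By Cramer's rule $Wg\in N_n$ for some $g\in\OO[[t]]$ non-zero modulo $t$. So the
coefficients of $W^{\pm1}$ lie in $\OO[[t]][1/zg]$.

Moreover $N_n/N_{n-1}=(H_n/H_{n-1})[[t]]$ for large $n$. Therefore
$W^{-1}\bigcup_nN_n\OO_t$ is a finitely generated right $\OO_t[\partial]$-module of
differential operators. It contains $g$ and is stable under $\hP_t,\hQ_t$. A common
denominator $f$ of its generators gives $(*)$.

\subsection{Roots of the leading coefficient}

Let $x_0$ be a root of $a$ of multiplicity $r$, and $z=x-x_0$. Give $z$ weight $-1$ and
$\partial$ weight $s$. If $m\ge2$, this is the main weight. If $m=1$, take any large
integer $s$. In both cases the leading form of $\hP$ has order $v$, by (\ref{eq:norm}) and
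Lemma~\ref{lmm:edges}(2). A commutator lowers the weight by at least $s-1>0$.

The weight of $\hs$ is at most $s-1$. Otherwise its leading form is proportional to
$\bar\lambda^k$ with $1\le k\le m$. For $m\ge2$ this has weight at most $s-1$. For $m=1$ its
top coefficient $z^{r/v}$ must lie in $\C((z))$, so $r\ge v$ and the weight is again at most
$s-1$.

Put $\hs_t=V\hs V^{-1}$, and let $B$ be its differential part. Differentiating the
factorization gives $dV/dt=BV$, so $d\hs_t/dt=[B,\hs_t]$. By induction on the power of $t$,
the operator $B$ has weight at most $s-1$. Define $\phi\in t\,\C[z^{-1}][[t]]$ recursively, by
requiring $d\phi/dt$ to be the polar part of the term of order $0$ in $e^{-\phi}Be^{\phi}$. The
same induction shows that $\phi$ and $e^{-\phi}Be^\phi$ have weight at most $s-1$.

A monomial $z^p\partial^q$ of such weight with $q\ge1$ has $p\ge q$. It follows that
$e^{-\phi}V$ is a series in $t$ with coefficients in $\OO[z\partial]$, so it preserves each
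$z^n\OO[[t]]$. For a suitable $n$, all polynomials in $\hP,\hQ$ map $z^n\OO$ to $z^{-n}\OO$.
Hence $z^ne^{-\phi}Ge^\phi z^n$ preserves $\OO[[t]]$ for all $G$ as in $(*)$, and so it has
coefficients in $\OO[[t]]$.

Thus $(*)$ holds at $x_0$ after the substitution $\partial\mapsto\partial+\phi_x$. The function
$\phi$ has bounded degree in $z^{-1}$ and is regular at all other points. So the substitution
affects neither $(*)$ elsewhere nor the constants $c_k$. Proposition~\ref{prop:flow} is proven.
$\Box$

\section{The proof of Theorem 1}

By Lemma~\ref{lmm:shadow} and (\ref{eq:corner}) there is a pair with standard shadow and degrees
$(ad',bd')$, $d'\le d$. Among all such pairs choose one with the least degree $u+v$, and then with
the least number of non-zero $c_k$. We will show that a general member of its deformation is
resonant.

\subsection{The family of shadows}

Put $\eps=e^t$ in Proposition~\ref{prop:flow}. Specializing the other parameters, we get a pair over
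a finite extension of $\C(\eps)$. Take its shadow $F$ in the ultraproduct of the algebraic closures of
the fields $\overline\F_p(\eps)$. After a change $y\mapsto y+\varphi(x)$ it is standard.

Since $F$ is a Keller map, any derivation $\delta$ of the coefficients acts by $\delta F=\{K,F\}$ for
a polynomial $K$, where
\begin{equation}\label{eq:K}
dK=\delta P\,dQ-\delta Q\,dP\,.
\end{equation}
We always omit the constant term of $K$. If $\delta$ vanishes on $\C(\eps)$, then (\ref{eq:exp}) gives
$K_y=0$, and $\deg a_1<u$ gives $K=0$. So $F$ is defined over a finite extension $L$ of $\C(\eps)$,
which we enlarge when convenient.

Each place of $L$ over $\C$ extends to a valuation as in Lemma~\ref{lmm:shadow}(2). Consequently, {\it if
$F$ becomes integral at a place after a change of variables of Jacobian $1$, then its reduction is a
shadow over $\C$.}

From now on $\delta=\eps\,d/d\eps$, and $\tau$ denotes the constant $c_m$ of $F$. It is proportional to
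$\eps^{-m/v}$, and $\delta t_1=-t_1/v$. So (\ref{eq:exp}) and (\ref{eq:K}) give
$$K=\sigma_{\ge1}+K(x,0)\,,$$
where $\sigma_{\ge1}$ is the part of $\sigma$ of positive degree in $y$. For the main weight we get
$\delta\bar P=\{\bar\sigma,\bar P\}=\bar P$. Thus $\bar P$ is $\eps$ times a polynomial over $\C$.

Fix a place of $L$. Let $B_r$ be the polydisc $|x|\le r^{w(x)}$, $|y|\le r^{w(y)}$, where $w$ is the main
weight. Put $\ell(r)=|\eps|^{1/v}r^{w(\lambda)}$, so that $|xy|=|\tau|\ell(r)^m$ on $B_r$. Let $r_*$ be the
least $r$ for which
$$1\le|xy|\le\ell(r)^\mu\,,$$
and put $\ell_*=\ell(r_*)$. If $|\eps|\ge1$, then $r_*=1$. If $|\eps|<1$, then $|xy|=\ell_*^\mu>1$ on
$B_{r_*}$.

\begin{prop}\label{prop:bound}
On $B_{r_*}$ we have $|P|=\ell_*^v$ and $|\sigma|\le|xy|$. If $|\eps|\ne1$, then also $|K|\le|xy|$.
\end{prop}

{\bf Proof}: Normalize $S$ so that the expansion of $U$ in $L((1/x))((1/y))$ has no constant term. By
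Lemma~\ref{lmm:edges}(2), for large $r$ we have
$$|P|=\ell(r)^v,\qquad |U|\le|xy|\qquad\mbox{on }B_r\,.$$
These are closed conditions on $r$. Suppose they hold for some $r>r_*$. It suffices to prove that the
reductions $\tilde P,\tilde U$ on $B_r$ are homogeneous for the main weight, because then the conditions hold
for slightly smaller $r$.

By Lemma~\ref{lmm:poly}, $Z=\tilde U-(v/m)\tilde\sigma$ is a polynomial. Since the term $x^uy^v$ realizes the
norm of $P$, expansion in $1/y$ commutes with reduction. The terms $\lambda^m$ cancel in $Z$, and we find
$$Z=\nu xy+\psi(x),\qquad \nu=\frac{(m-1)v}{m(u-v)}\,.$$
The identity $dZ+y\,dx=\tilde\sigma\,d\tilde P/\tilde P-(v/m)\,d\tilde\sigma$ says that the vector field
$$-\nu x\,\partial_x+\big((\nu+1)y+\psi'\big)\,\partial_y$$
multiplies $\tilde P$ by $v/m$ and $\tilde\sigma$ by $1$. Look at the coefficient of $y^{v-1}$ in the first of
these equations. As $\deg a_1<u$, it gives $\psi'=0$. The field is then proportional to the Euler field of the
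main weight. So $\tilde P$ and $\tilde\sigma$ are homogeneous, and by our normalization so is $\tilde U$.

The bound for $\sigma$ follows from the formula for $dU$. If $|\eps|\ne1$, then $\delta$ does not increase
absolute values. We have $|\sigma_{\ge1}|\le|xy|$, and the identity $K_x(x,0)P_y=\{\sigma_{\ge1},P\}-\delta P$
bounds $K(x,0)$. $\Box$

\subsection{Passing to the limit}

Replace $F(x,y)$ by $F(\eps^{-\kappa}x,\eps^\kappa y)$, with $\kappa$ as in Lemma~\ref{lmm:edges}(3). This makes
the coefficient of $x^\alpha y^\beta$ constant and replaces $K$ by $K-\kappa xy$. Now {\it all monomials $x^py^q$
of $K$ have $p>q$.} Hence the Hamiltonian field of $K$ is tangent to the line $x=0$ and constant on it. It follows
that
\begin{equation}\label{eq:curve}
F(0,y)=C(y+y_0)\,,
\end{equation}
where $C$ is a polynomial curve {\it defined over $\C$}, and $\delta y_0=-K_x(0,0)$. By (K1) the map $C$ is not
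injective.

Suppose that $F$ becomes integral after a change $y\mapsto y+\varphi(x)$. By (\ref{eq:curve}), its reduction is
then a non-invertible shadow with ratio $a:b$. We call it the {\it limit}.

At a place with $|\eps|\ne1$ we have $|\delta\pi|=|\pi|$ whenever $|\pi|\ne1$. This gives a criterion for the limit
to exist.

\begin{lmm}\label{lmm:limit}
Let $|\eps|\ne1$. If $|K(x,0)|\le1$ and $|K-K(x,0)|<1$ on the unit polydisc, then $F$ is integral.
\end{lmm}

{\bf Proof}: If $|P|=|\pi|>1$, the reduction of $P/\pi$ is an eigenvector with non-zero eigenvalue for the bracket
with the reduction of $K(x,0)$. But this bracket is locally nilpotent. The same applies to $Q$. $\Box$

\medskip
{\bf The case $\alpha>\beta$ is impossible.} Take a place with $|\eps|>1$. In the new coordinates $B_{r_*}$ has radii
$\rho,1/\rho$, where $\rho=|\eps|^\kappa>1$. By Proposition~\ref{prop:bound} the coefficients of $x^py^q$ satisfy
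$$|K_{pq}|\le\rho^{q-p}<1,\qquad |P_{pq}|\le\rho^{(\alpha-\beta)-(p-q)}\,.$$
So the limit exists. Any monomial of $P$ with $q\ge\beta$, other than $x^\alpha y^\beta$, has $p-q>\alpha-\beta$ and
disappears. Hence the leading term in $y$ of the limit is proportional to $x^\alpha y^\beta$.

If $(\alpha,\beta)\ne(u,v)$, the standard form of the limit has smaller degree. Otherwise the expansion (\ref{eq:exp})
commutes with reduction, and the limit has one non-zero constant fewer, as $|\tau|<1$. Both contradict minimality.

\medskip
Thus $\alpha<\beta$, and in particular $m\ge2$. Take a place with $|\eps|<1$, and let $X,Y$ be the radii of $B_{r_*}$ in
the new coordinates. We have $X^\alpha Y^\beta=\ell_*^v$ and $XY=\ell_*^\mu>1$. By (\ref{eq:div}),
\begin{equation}\label{eq:X}
X^{\beta-\alpha}=\ell_*^{\,\mu\beta-v}\ge1\,.
\end{equation}

\begin{prop}\label{prop:minor}
At every place with $|\eps|<1$ we have $X=1$, and $|K(x,0)|=Y$ on $B_{r_*}$.
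\end{prop}

{\bf Proof}: Assume the opposite. Proposition~\ref{prop:bound} gives $|K_{pq}|\le X^{1-p}Y^{1-q}$. This is less than $1$
for $q\ge2$, and also for $q=1$ if $X>1$.

Let us check that $|K_{p1}|<1$ also when $X=1$ and $|K(x,0)|<Y$. Consider the reductions on $B_{r_*}$. That of $K$ is
$k(x)y+O(y^2)$, where $x^2$ divides $k$. Let $g(x)y^q$ be the term of least degree in $y$ in that of $P$, so $q\le\beta$.
The equation $\delta P=\{K,P\}$ gives
$$c(\beta-q)g=kg'-qk'g$$
with a constant $c\ne0$. Orders at $x=0$ show that $q=\beta$. Then $g(0)\ne0$, since $X=1$ forces $\beta=v/E$ and $\alpha=0$
by (\ref{eq:div}). So $kg'=\beta k'g$ implies $k=0$.

Thus $|K-K(x,0)|<1$ on the unit polydisc in both cases. Let $N\le Y$ be the norm of $K(x,0)$ there, and suppose $N>1$. A change
$y\mapsto y+\varphi(x)$ replaces $K$ by
$$K(x,y+\varphi)-\int\delta\varphi\,dx\,.$$
Choose $\varphi$ so that $\delta\varphi$ agrees to leading order with those terms of $K_x(x,0)$ which have norm $N$, and has no
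other terms. Then $|\varphi|\le Y$ on $|x|\le X$. The change preserves the condition $p>q$, the bounds on $B_{r_*}$, and the
inequalities $|K_{p1}|<1$. For $q\ge1$ we have $|K_{pq}|N^q<N$, because either $X>1$, or $N<Y$ and $|K_{p1}|<1$. So $N$ decreases.
The valuation is discrete, and after finitely many steps Lemma~\ref{lmm:limit} applies.

These changes preserve the main weight of $P$ and the bounds $|P_{pq}|\le X^{\alpha-p}Y^{\beta-q}$. A monomial with $q>\beta$ has
$p-\alpha>q-\beta$, so it disappears in the limit. The limit therefore has degree $\beta<v$ in $y$. If $X>1$, its leading
coefficient is proportional to $x^\alpha$. If $X=1$, it is the coefficient of $y^\beta$ in the reduction of $P$ on $B_{r_*}$. This
reduction was not affected by our changes, so the coefficient has degree at most $u$. By (\ref{eq:corner}) the standard form of the
limit has degree at most $u+\beta<u+v$, a contradiction. $\Box$

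\medskip
By (\ref{eq:X}) and (\ref{eq:div}) we conclude that
$$\mu=E,\qquad \beta=v/E,\qquad \alpha=0\,.$$
Put $i=\gcd(E,m)$, $n=v/i$, $j=u/n$, $l=E/i$ and $h=m/i$. By Krasner's lemma $\lambda^i$ has rational coefficients, so $j$ is an
integer. Also $h<l$ because $m<\mu$. The two expressions
$$s=\frac{hj-1}{hi-1}=\frac{lj}{li-1}$$
for the slope of the edge give $hj-l(j-i)=1$.

The largest index in (\ref{eq:exp}) exceeds $v$, so it is different from $\mu=E$. By the definition of $\mu$, the number $E$ is then
a proper divisor of $\gcd(v,\deg_yQ)=v/a$. Multiplying by $(u+v)/v$, we see that $l(i+j)$ is a proper divisor of $d'$. This proves
conditions 1--3 of Definition~\ref{dfn:res}.

\subsection{The line $y=0$}\label{sec:line}

Use for a moment the absolute value at $x=\infty$, trivial on $L$, and include the term $k=m$ in $T$. The proof of
Lemma~\ref{lmm:edges}(1) gives $\Delta\le1$ on the disc $|y|\le|x|^{-1}$. By Lemma~\ref{lmm:max} the same is true on all smaller
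discs around $0$. So $\lambda^i$ lies in the corresponding completed fields. In particular, on the line $y=0$ we get
\begin{equation}\label{eq:axis}
\lambda^i\in L((1/x)),\qquad S=\sum_{k\ge m}\frac{vc_k}k\,\lambda^k+O(1)\,.
\end{equation}
Thus $\deg P(x,0)$ is a multiple of $n$. It is positive by (K1) and (K2). It remains to exclude the case $\lambda^i=cx+O(1)$, with
$c\in L^*$.

Assume that this case occurs, and fix a place of $L$. We claim that {\it all roots of $P(x,0)$ lie in a disc $D$ of radius
$\ell_*^i/|c|$.} On the line $y=0$ normalize $S$ so that $U-(v/m)\tau\lambda^m$ tends to $0$ at infinity. A large disc contains all
the roots and satisfies
$$|U-(v/m)\tau\lambda^m|<|\tau\lambda^m|\,.$$
Shrink it around a root. Suppose that, with $|\lambda|$ still greater than $\ell_*$, we reach either equality here or the smallest disc
containing the roots. Lemma~\ref{lmm:poly} applies with $N=|\tau\lambda^m|$. The polynomial $\tilde U-(v/m)\tilde\sigma$ tends to $0$ at
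infinity, so it vanishes, and $\tilde U$ is the reduction of $(v/m)\tau\lambda^m$. The inequality is therefore still strict. Moreover
$\tilde\lambda^m$ and $\tilde\lambda^E$ are rational. So $\tilde\lambda^i$ is a polynomial of degree $1$, and the roots lie in a smaller
disc. This proves the claim.

The origin lies in $D$, because $|P(0,0)|\le\ell_*^v$ by Proposition~\ref{prop:bound}. By (\ref{eq:K}) and (\ref{eq:axis}), $K(x,0)$ is
the polynomial part of $\tau\lambda^m$ up to a constant. Therefore
\begin{equation}\label{eq:Kaxis}
|K(x,0)|\le|\tau|\,\ell_*^m\qquad\mbox{on}\quad|x|\le\ell_*^i/|c|\,.
\end{equation}
If $|\eps|<1$, then $|\tau|\ell_*^m=Y$. By Proposition~\ref{prop:minor} the radius in (\ref{eq:Kaxis}) is at most $1$, so $c$ has a pole.
Hence $c$ has a zero, at some place with $|\eps|\ge1$. We show that this is impossible.

If $|\eps|=1$, then $F$ is integral by Proposition~\ref{prop:bound}, and its reduction is standard. But $P(x,0)$ reduces to a constant,
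since $D$ has radius greater than $1$. This contradicts (K1).

Let $|\eps|>1$. Then (\ref{eq:Kaxis}) gives
\begin{equation}\label{eq:small}
|K_x(x,0)|<1\qquad\mbox{on}\quad|x|\le1\,,
\end{equation}
so $y_0$ in (\ref{eq:curve}) is integral. The coefficient of $x^uy^v$ in $P$ is not integral. Let $|\pi|<1$ be the largest radius such that
$F$ has norm $\le1$ on the polydisc $|x|\le|\pi|$, $|y|\le1$. We work on this polydisc, with $x=\pi\xi$.

The reduction of $F$ depends on $\xi$ and has Jacobian $0$, so its image is the curve $C$. A polynomial immersion of the line is the
normalization of its image. Hence the reduction equals $C\circ\tilde\psi$ for a polynomial $\tilde\psi(\xi,y)$. Lift $\tilde\psi$ to a
polynomial $\psi$ with $\psi(0,y)=y+y_0$, and choose a polynomial vector $J$ with $\det(C',J)=1$. We can write
$$F=C(\psi)+\chi\,C'(\psi)+\eta\,J(\psi)\,,$$
where $\chi,\eta$ are polynomials of norm $<1$ divisible by $x$. The Jacobian condition gives $\max(|\chi|,|\eta|)\ge|\pi|$. Replacing $\psi$
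by $\psi+\chi$ finitely many times, we achieve $|\chi|<|\eta|$.

The normalized reduction $\tilde\eta$ vanishes on the line $\xi=0$, where $\tilde\psi$ is not constant. So $\tilde\eta$ and $\tilde\psi$ are
algebraically independent. The Jacobian condition now shows that $|\eta|=|\pi|$ and that $(\tilde\psi,\tilde\eta)$ has constant non-zero
Jacobian. This map is injective on a line, so it is invertible by (K1). Therefore $\tilde\eta$ is proportional to $\xi$, and
$\tilde\psi=y+\varphi(\xi)$ with $\varphi'\ne0$.

Recall that $\delta$ fixes $x$. It follows that $\delta\psi$ reduces to a non-zero multiple of $\xi\varphi'$, while $|\delta\eta|<|\pi|$. By
(\ref{eq:K}), the polynomial $K_x(x,0)$ reduces to a non-zero multiple of $\xi\varphi'$ as well. This contradicts (\ref{eq:small}), and
condition 4 holds.

Our pair is a counterexample by Lemma~\ref{lmm:shadow}(4), and its ground field is isomorphic to $\C$. Theorem~\ref{thm:main} is proven.
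$\Box$

\section{The proof of Theorem 2}

Take a counterexample. Its shadow is not invertible, so the leading forms of the two operators commute. If one degree divides the other,
subtract a multiple of a power of one operator from the other. This lowers a degree and does not increase the greatest common divisor. So we
may assume that the degrees are $(ad,bd)$ with coprime $a,b\ge2$. The larger one is at least $3d$. By Theorem~\ref{thm:main} and condition 3,
it suffices to show that
$$l(i+j)\ge25$$
for the resonant map constructed above.

Put $\gamma=j-i$. By Lemma~\ref{lmm:edges}(1) and condition 4 we have $2n\le\deg P(x,0)<\gamma n$, so $\gamma\ge3$.

Let $\gamma=3$, so that $\deg P(x,0)=2n$. Follow the boundary of the Newton polygon from $(u,v)$ to $(2n,0)$. The difference of the coordinates
strictly decreases along it. By Section~\ref{sec:line} the form $\bar P$ on the first edge is an $n$-th power. So there is only one edge, and
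$\bar P$ is proportional to $x^{2n}(c+x^{i+1}y^i)^n$ with $c\ne0$. The corresponding weight is $(i,-i-1)$, with $w(xy)=-1$ and $w(P)=2in$.

In the completion at this weight, subtract successive fractional powers of $P$ from $PQ$ until the weight drops to $w(xy)$. We obtain a rational
homogeneous $\bar G$ with $\{\bar G,\bar P\}=\bar P$. Use (\ref{eq:ode}) on the line $y=1$, with the variables exchanged. It shows that $\bar G$
has degree $1$ at infinity, vanishes at the $i+1$ non-zero roots of $\bar P$, and has order $1$ or $-1/i$ at $x=0$. There are no other poles.
This is possible only if $i=1$. Then $4h-3l=1$ with $h<l$, so $l\ge5$ and $l(i+j)\ge25$.

Let $\gamma\ge4$, so that $i+j\ge6$. We may assume $l\le4$. The resonance relation reads $hi=1+(l-h)\gamma$. If $h=1$, then $i\ge\gamma+1$ and
$l(i+j)\ge28$. If $(h,l)=(2,3)$, then $\gamma=2i-1$, so $i\ge3$ and $l(i+j)\ge33$. If $(h,l)=(3,4)$, then $\gamma=3i-1$, so $i\ge2$ and
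$l(i+j)\ge36$. Theorem~\ref{thm:bound} is proven. $\Box$

\begin{remark}\label{rem:stop}
Resonance is the case of equality in (\ref{eq:X}), where the iteration in Proposition~\ref{prop:minor} need not contract. In
Section~\ref{sec:line} we overcame this when $\deg P(x,0)=n$, because the leading coefficient of $P(x,0)$ could not vanish at a place with
$|\eps|\ge1$. We do not know how to exclude such a zero when $\deg P(x,0)\ge2n$. By Theorem~\ref{thm:main}, a proof that resonant Keller maps do
not exist would establish $\DC_1'$.
\end{remark}

\end{document}
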